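\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsfonts,amsmath,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\sfs}{\mathrm{sfs}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}

\title{Tri-coloured Sum-Free Sets Without the Behrend Factor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The polynomial method of Croot, Lev and Pach and of Ellenberg and Gijswijt shows that, for a prime power $q$, a tri-coloured sum-free set in $\Z_q^n$ has at most $3\theta_q^n$ elements, for an explicit $\theta_q<q$.

Kleinberg, Sawin and Speyer, together with Pebody, showed that $\theta_q$ is the correct base by constructing sets of size $\theta_q^ne^{-O(\sqrt n)}$. The factor $e^{-O(\sqrt n)}$ is the density of Behrend's progression-free sets. By the theorem of Kelley and Meka, no other progression-free set could reduce that loss to $e^{-n^{o(1)}}$.

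We show that the loss is nevertheless unnecessary. For every $q$ there are tri-coloured sum-free sets in $\Z_q^n$ of size $\theta_q^ne^{-O(\log^3n)}$, and of size $\theta_q^ne^{-O(\log^2n)}$ unless $q\equiv1\pmod3$. So the Ellenberg-Gijswijt bound is tight for this problem up to a quasi-polynomial factor, and no saving of Kelley-Meka type is possible on top of it. The optimal bound in the arithmetic triangle removal lemma over $\mathbb{F}_p$ is determined up to a factor quasi-polynomial in $\log(1/\epsilon)$.
\end{abstract}

\section{Introduction and Definitions}

Triples $(a_i,b_i,c_i)$ of elements of an abelian group $G$ form a \emph{tri-coloured sum-free set} if the solutions of $a_i+b_j+c_k=0$ are exactly those with $i=j=k$. Let $\sfs(G)$ be the greatest possible number of triples.

Throughout, $q\ge2$ is a fixed integer, $r=q-1$ and $[q]=\{0,1,\ldots,r\}$. Logarithms are natural, implied constants depend only on $q$, and $n$ is sufficiently large. Put
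\[\theta=\theta_q=\min_{\rho>0}\frac{1+\rho+\cdots+\rho^{r}}{\rho^{r/3}}.\]

Blasiak, Church, Cohn, Grochow, Naslund, Sawin and Umans~\cite{BCCGNSU} extended the cap set breakthrough of~\cite{CLP,EG} as follows.

\begin{thm}\label{T:upper}
If $q$ is a prime power, then $\sfs(\Z_q^n)\le3\theta^n$.
\end{thm}

Write $\eta$ for entropy. The minimum defining $\theta$ is attained at some $\rho<1$, and the distribution $\psi$ on $[q]$ with $\psi(j)$ proportional to $\rho^j$ has mean $r/3$ and entropy $\eta(\psi)=\log\theta$ (see~\cite{KSS}). Pebody~\cite[Theorem 4]{Pebody} proved the following result, which applies in particular to three copies of $\psi$.

\begin{thm}\label{T:pebody}
Let $p$ be a positive integer. Given three non-increasing distributions on $\{0,\ldots,p-1\}$ whose means add up to $p-1$, there are random variables with these distributions whose sum is always $p-1$.
\end{thm}

This completed the proof of the lower bound of Kleinberg, Sawin and Speyer~\cite{KSS}.

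\begin{thm}\label{T:kss}
For every $q$, $\sfs(\Z_q^n)\ge\theta^ne^{-O(\sqrt n)}$.
\end{thm}

Their construction, like that of Coppersmith and Winograd~\cite{CW} before it, hashes into a cyclic group of order $e^{\Theta(n)}$ and keeps only what lands in a set without three-term progressions. The factor $e^{-O(\sqrt n)}$ is the density of Behrend's set~\cite{Behrend}. The recent improvements of that set~\cite{EHPS,ER} change only the constant in front of $\sqrt n$, and as far as we know nothing better has been obtained. Indeed, by the theorem of Kelley and Meka~\cite{KM}, the expected size in this construction is at most $\theta^ne^{-\Omega(n^{1/12})}$ whichever progression-free set is used. Kleinberg, Sawin and Speyer end their paper by asking whether a loss is inherent in the problem.

One might expect the true answer to be the polynomial method bound multiplied by a factor of Behrend's shape. We prove that it is not.

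\begin{thm}\label{T:main}
Let $\gamma=3$ if $q\equiv1\pmod3$, and $\gamma=2$ otherwise. Then
\[\sfs(\Z_q^n)\ge\theta^ne^{-O(\log^\gamma n)}.\]
\end{thm}

For example, $\sfs(\Z_3^n)$ lies between $\theta_3^nn^{-O(\log n)}$ and $3\theta_3^n$, where $\theta_3=2.755\ldots$. An argument that also applies to tri-coloured sets can therefore improve the cap set bound by a quasi-polynomial factor at most. We do not obtain larger cap sets, and we do not know whether the loss in Theorem~\ref{T:main} can be made polynomial.

There is a consequence for the arithmetic triangle removal lemma. For a prime $p$, let $\delta_p(\epsilon)$ be the largest $\delta$ with the following property: for every $n$, if $X,Y,Z\subseteq\mathbb{F}_p^n$ contain fewer than $\delta p^{2n}$ solutions of $x+y+z=0$, then all solutions can be destroyed by at most $\epsilon p^n$ deletions from $X$, $Y$ and $Z$. Define $c_p$ by $\theta_p=p^{1-c_p}$ and put $C_p=1+1/c_p$. Fox and Lov\'asz~\cite{FL} proved that $\delta_p(\epsilon)=\Omega(\epsilon^{C_p})$. Theorem~\ref{T:kss} shows that this is sharp up to a factor $e^{O(\sqrt{\log(1/\epsilon)})}$, which we can now replace by a much smaller one.

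\begin{cor}\label{C:removal}
Let $q=p$ be prime. As $\epsilon\to0$, $\delta_p(\epsilon)\le\epsilon^{C_p}e^{O((\log\log(1/\epsilon))^\gamma)}$.
\end{cor}

Here is the idea of the proof. As in~\cite{KSS}, we thin out the solutions of $x+y+z=(r,\ldots,r)$ by imposing $k$ random congruences $\langle\lambda_i,x-y\rangle\equiv t_i\pmod Q$, with $k\log Q$ of order $n$. The difficulty is to make these congruences hold when $x$, $y$ and $z$ come from three different chosen solutions. If the \emph{carries} $(\langle\lambda_i,x-y\rangle-t_i)/Q$ are known, this can be done by fixing a sum of squares, as Behrend did, at a cost polynomial in $Q$. Fixing the carries, however, has a cost exponential in $k$, and the two costs cannot both be $e^{o(\sqrt n)}$. This trade-off is familiar from number-on-the-forehead protocols, in which the carries are announced~\cite{LPS}.

We do not fix the carries. We \emph{store} them, at almost no cost, in the choice of solution on another set of coordinates half as large. The carries for that set are stored in a third set, and so on. Section~\ref{S:registers} shows how to store numbers. Section~\ref{S:induction} shows how to use them inside a sum of squares, by means of two standard devices, additive secret sharing and Kronecker substitution. No progression-free set is used.

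\section{Matchings}

We treat a set $H$ of triples as a three-partite hypergraph. The \emph{vertices} of a triple are its three entries, and entries in different positions count as different vertices. Write $\Delta(H)$ for the maximum degree. A \emph{matching} is a set of triples no two of which share a vertex. A subset of $H$ is \emph{induced} if it consists of all members of $H$ whose vertices lie in some given set.

An \emph{edge} on a given set of coordinates is a triple $(x,y,z)$ of vectors with entries in $[q]$ such that $x+y+z=(r,\ldots,r)$ over the integers. Write $|x|$ for the sum of the entries of $x$. If $\G$ is a matching of edges, a \emph{mixed edge} of $\G$ is an edge $e=(x,y,z)$ whose three vertices belong to members of $\G$. We always denote these members by $e_1$, $e_2$ and $e_3$. Say that $\G$ is \emph{rigid} if its only mixed edges are its own members.

The first lemma is an observation from~\cite{KSS}.

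\begin{lem}\label{L:rigid}
If $\G$ is a rigid matching on $n$ coordinates, then $\sfs(\Z_q^n)\ge|\G|/(rn+1)^2$.
\end{lem}

\begin{proof}
Keep the members of $\G$ with the most popular value of $(|x|,|y|)$, so that $|z|$ is constant too. Suppose that $x,y,z$ come from three of them and that every entry of $x+y+z$ is congruent to $r$ modulo $q$. These entries are at least $r$ and add up to $rn$, so they all equal $r$. By rigidity the three members coincide. Hence the triples $(x,y,z-(r,\ldots,r))$ form a tri-coloured sum-free set.
\end{proof}

The next lemma makes a hypergraph nearly regular. Fox and Lov\'asz~\cite{FL} remove vertices of high degree in a similar way.

\begin{lem}\label{L:trim}
Let $N$ and $m$ be positive integers. If a set $H$ of at most $2^N$ triples contains a matching of size $m$, then it has a non-empty induced subset $H'$ with $|H'|/\Delta(H')\ge m/(12(N+1))$.
\end{lem}

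\begin{proof}
Put $a=6(N+1)$ and let $\G_0$ be the matching. Given $\G_i$, let $H_i$ be the subset of $H$ induced by its vertices. At most $3m/a$ vertices have degree greater than $a|H_i|/m$ in $H_i$. Form $\G_{i+1}$ by deleting the members of $\G_i$ that contain such a vertex.

We have $|\G_{N+1}|\ge m/2$, so $H_{N+1}$ is non-empty. Therefore $|H_{i+1}|\ge|H_i|/2$ for some $i\le N$, and then $\Delta(H_{i+1})\le2a|H_{i+1}|/m$.
\end{proof}

Let $Q>6r$ be prime. A \emph{hash of length $k$} on $N$ coordinates consists of vectors $\lambda_1,\ldots,\lambda_k\in\{0,\ldots,Q-1\}^N$ and numbers $t_1,\ldots,t_k\in\{0,\ldots,Q-1\}$. A triple $(x,y,z)$ \emph{passes} if
\[\langle\lambda_i,x-y\rangle-t_i\equiv0\pmod Q\qquad(1\le i\le k).\]
A member of $H$ is \emph{isolated in $H$} if it passes and shares no vertex with any other member of $H$ that passes.

\begin{lem}\label{L:hash}
Let $H$ be a non-empty set of triples of vectors in $\{0,\ldots,3r\}^N$, all with the same sum $x+y+z$. Let $k$ be the least integer with $Q^k\ge6\Delta(H)$. Then $k\le1+O(N/\log Q)$, and under a uniformly random hash of length $k$ each member of $H$ is isolated with probability at least $1/(12Q\Delta(H))$.
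\end{lem}

\begin{proof}
The bound on $k$ follows from $\Delta(H)\le(3r+1)^N$. Suppose that two distinct members share a vertex. The difference between their vectors $x-y$ is non-zero and has entries of absolute value at most $6r$, so it is non-zero modulo $Q$. Hence the two members pass independently, each with probability $Q^{-k}$. A given member is therefore isolated with probability at least $Q^{-k}(1-3\Delta(H)Q^{-k})\ge Q^{-k}/2$, and $Q^k\le6Q\Delta(H)$.
\end{proof}

\section{Blocks and Layouts}

A \emph{block} is a set of three coordinates. The \emph{shape} of an edge $(x,y,z)$ on a block is $(|x|,|y|,|z|)$, a triple of non-negative integers with sum $3r$. Let $R_s=\{x\in[q]^3:|x|=s\}$. This section contains both of our uses of Theorem~\ref{T:pebody}.

\begin{lem}\label{L:uniform}
For every shape $(s_1,s_2,s_3)$ there is a random edge $(x,y,z)$ on a block such that $x$, $y$ and $z$ are uniform on $R_{s_1}$, $R_{s_2}$ and $R_{s_3}$ respectively.
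\end{lem}

\begin{proof}
We first prove the corresponding statement for two coordinates, with prescribed sums $s_1',s_2',s_3'\ge0$ adding up to $2r$. The first entry of the $i$th vector ranges over $l_i+1$ consecutive integers centred at $s_i'/2$, where $l_i=\min(s_i',2r-s_i')$. If every $s_i'\le r$, then $l_1+l_2+l_3=2r$. Otherwise one of the $l_i$ is the sum of the other two. In either case $l_1+l_2+l_3=2(p-1)$ for an integer $p>\max l_i$. By Theorem~\ref{T:pebody}, the three first entries can be chosen uniformly with a constant sum. Taking means shows that this sum is $r$, and then the second entries also add up to $r$.

Now consider the edges of shape $(s_1,s_2,s_3)$ on a block. There is at least one, since there is a non-negative integer matrix with row sums $s_1,s_2,s_3$ and column sums $r,r,r$. Define a Markov chain on these edges as follows. Pick two coordinates at random, and resample the edge on them by the previous paragraph, keeping the three sums on those coordinates fixed.

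The vector $x$ on its own then follows the chain on $R_{s_1}$ that resamples two random coordinates uniformly given their sum. That chain is symmetric and irreducible, so its only stationary distribution is uniform. The same holds for $y$ and $z$. Any stationary distribution of the chain on edges is therefore as required.
\end{proof}

The \emph{layout} of an edge on $m$ blocks is the list of its shapes, viewed as a triple $s=(s^1,s^2,s^3)$ of vectors in $\{0,\ldots,3r\}^m$ with sum $(3r,\ldots,3r)$. For such a vector $u$, put $V(u)=R_{u_1}\times\cdots\times R_{u_m}$. Call the four shapes
\[(r,r,r),\qquad(0,r,2r),\qquad(2r,0,r),\qquad(r,2r,0)\]
\emph{useful}.

\begin{lem}\label{L:layouts}
There is a constant $c>0$ such that for all large $m$ there are sets $S_1,S_2,S_3\subseteq\{0,\ldots,3r\}^m$, a subset $\Omega'$ of the set $\Omega$ of all layouts in $S_1\times S_2\times S_3$, and a number $v>0$, such that:
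\begin{enumerate}
\item every layout in $\Omega'$ has at least $cm$ blocks of each useful shape;
\item $|V(u)|\ge v$ for all $u\in S_1\cup S_2\cup S_3$;
\item $v\,|\Omega'|/\Delta(\Omega)\ge\theta^{3m}m^{-O(1)}$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\mu$ be the distribution of the sum of three independent samples from $\psi$. Given their sum $a$, the samples are uniform on $R_a$. Hence
\begin{equation}\label{E:chain}
\eta(\mu)+\sum_a\mu(a)\log|R_a|=3\log\theta.
\end{equation}

Let $P$ be the polytope of distributions on shapes whose three marginals all equal $\mu$. Theorem~\ref{T:pebody} gives a random edge on one coordinate with all marginals $\psi$. Since $\psi(r)>0$, it takes each of the values $(r,0,0)$, $(0,r,0)$ and $(0,0,r)$ with positive probability. Three independent copies of it give a member of $P$ under which every useful shape has positive probability. The member $\tau^*$ of $P$ of maximum entropy has the same property, because $-t\log t$ has infinite derivative at $0$.

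Choose a distribution $\tau$ on shapes, within $O(1/m)$ of $\tau^*$, whose values are multiples of $1/m$. Let $\Omega'$ consist of the layouts with empirical distribution $\tau$. Let $S_i$ consist of the vectors whose empirical distribution is the $i$th marginal of $\tau$. The first property follows, and the second holds with $v$ a constant multiple of $\exp(m\sum_a\mu(a)\log|R_a|)$.

The empirical distribution of any layout in $\Omega$ has marginals within $O(1/m)$ of $\mu$. We use Hoffman's bound~\cite{Hoffman}: the distance from a point to the non-empty solution set of a fixed system of linear inequalities is at most a constant times the largest violation. It shows that this empirical distribution is within $O(1/m)$ of $P$, so its entropy is at most $\eta(\tau^*)+O(m^{-1}\log m)$.

There are $m^{O(1)}$ empirical distributions, and one of entropy $h$ belongs to $e^{mh}$ sequences, up to a factor $m^{O(1)}$. So $|\Omega|\le m^{O(1)}|\Omega'|$ and $|S_i|\ge e^{m\eta(\mu)}m^{-O(1)}$. By symmetry under permuting the blocks, every member of $S_i$ has degree $|\Omega|/|S_i|$ in $\Omega$. The third property now follows from~\eqref{E:chain}.
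\end{proof}

\section{Registers and Shares}\label{S:registers}

Put $R=R_r$ and $\beta=|R|$, and let $\omega(x_1,x_2,x_3)=(x_3,x_1,x_2)$. For every $x\in R$ there are two natural edges of shape $(r,r,r)$: the \emph{straight} edge $(x,\omega x,\omega^2x)$ and the \emph{crossed} edge $(x,\omega^2x,\omega x)$. We will store information in the choice between them.

Define a linear function $d$ on $R$, its increment $\partial(x)=d(\omega x)-d(x)$, and a point $o\in R$ by the following table.
\[
\begin{array}{c|c|c|c}
r&d(x)&\partial(x)&o\\\hline
3k+1&x_2+2x_3&r-3x_3&(k+1,k,k)\\
3k+2&2x_1+x_2&3x_3-r&(k,k+1,k+1)\\
3k&x_1&x_3-x_1&(k-1,k+1,k)
\end{array}
\]
Let $U=R$ in the first two cases and $U=\{o,\omega o,\omega^2o\}$ in the third. In every case $U$ is invariant under $\omega$, we have $\partial\equiv1\pmod3$ on $U$, and $\partial$ takes both values $1$ and $-2$ on the orbit of $o$. Also $0\le d\le2r$ on $R$. Note that $d(\omega^{-1}y)-d(x)$ is $0$ on a straight edge and $\partial(x)$ on a crossed one.

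Let $C_0$ be a large constant and $L=\lceil C_0\log n\rceil$. Put $g=L$ if $3$ divides $r$, and $g=2$ otherwise. Put $B=Lg$, so that $B=\Theta(\log^{\gamma-1}n)$.

A \emph{register} is an array of $B$ blocks of shape $(r,r,r)$, arranged in rows $0,\ldots,L-1$ of length $g$. For an edge $(x,y,z)$ on a register, with parts $x_{t,h}$ and $y_{t,h}$ on the $h$th block of row $t$, define
\[f=\sum_{t,h}3^t\,d(x_{t,h}),\qquad f'=\sum_{t,h}3^t\,d(\omega^{-1}y_{t,h}).\]
Thus $f$ is linear in $x$, $f'$ is linear in $y$, and both lie between $0$ and $2rg3^L$. The \emph{content} of the register is $f'-f$.

\begin{lem}\label{L:register}
If $C_0$ is large enough, then for every integer $\nu$ with $|\nu|\le qn$ there is a matching of at least $(1-\frac1{2n})\beta^B$ edges on a register, all with content $\nu$.
\end{lem}

\begin{proof}
Let $x\in R^B$ have at least two blocks in $U$ in each row. We extend $x$ to an edge one row at a time, starting with $c_0=\nu$. In row $t$, let $u\in\{0,1,2\}$ be congruent to $c_t$ modulo $3$. Use the crossed edge on the first $u$ blocks of the row that lie in $U$, and the straight edge on the rest of the row. Define the integer $c_{t+1}$ by
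\[3c_{t+1}=c_t-\sum_{h\text{ crossed}}\partial(x_{t,h}).\]
The resulting edge has content $\nu-3^Lc_L$.

These edges form a matching. Indeed, $y$ shows which blocks of $x$ lie in $U$. Together with $c_t$, this tells us which blocks of row $t$ are crossed, and so determines row $t$ of $x$ and $c_{t+1}$. Hence $y$ determines $x$, and so does $z$ in the same way.

Now choose $x\in R^B$ uniformly. For large $C_0$, the probability that some row has fewer than two blocks in $U$ is at most $1/(4n)$. (It is zero when $U=R$.) Condition on which blocks lie in $U$, and suppose that every row has at least two. Since $|c_{t+1}|\le(|c_t|+4r)/3$, we have $|c_t|\le2r+1$ for all $t\ge\log_3(qn)$.

Whatever the earlier rows are, $|c_{t+1}|\le|c_t|/3$ with probability at least $\beta^{-2}$. This is automatic if $u=0$. If $u>0$ and $c_t>0$, it happens when all the increments are $1$. If $u>0$ and $c_t<0$, it happens when one increment is $-2$ and the other, if there is one, is $1$.

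So once $t\ge\log_3(qn)$, each run of $\lceil\log_3(2r+2)\rceil$ rows ends with the value $0$ with probability bounded below by a positive constant. After that the value stays $0$. For large $C_0$ it follows that $c_L\ne0$ with probability at most $1/(4n)$. We keep the edges with $c_L=0$.
\end{proof}

Fix such a $C_0$. Let $K$ be the least power of $\beta$ greater than $4qrg3^Ln^3$, and put $M=K^{16}$. Then $M=n^{O(1)}$.

There are exactly $\beta$ edges of shape $(0,r,2r)$ on a block, and either of $y$ and $z$ determines which of them is used. So an edge on $\log_\beta M$ blocks of this shape encodes a number $a_1\in\{0,\ldots,M-1\}$ that can be read from $y$ and also from $z$. In the same way, $\log_\beta M$ blocks of shape $(2r,0,r)$ encode a number $a_2$ that can be read from $x$ and from $z$, and $\log_\beta M$ blocks of shape $(r,2r,0)$ encode a number $a_3$ that can be read from $x$ and from $y$.

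We call these $3\log_\beta M$ blocks a \emph{share}. On a share, the vertices $x$, $y$ and $z$ correspond bijectively to the pairs $(a_2,a_3)$, $(a_1,a_3)$ and $(a_1,a_2)$. For any integer $F$, the edges with
\begin{equation}\label{E:share}
a_1+a_2+a_3-F\equiv0\pmod M
\end{equation}
therefore form a perfect matching.

Let $\alpha>0$ be a small constant and $A$ a large one. Suppose that $AB\le m\le n$ and that $D\le\alpha m/B$. Since $\log M=O(B)$, every layout $s\in\Omega'$ in Lemma~\ref{L:layouts} has room for $D$ registers and $2\lceil D/16\rceil$ shares, all disjoint. Choose them, in a way that depends only on $s$ and $D$.

Let $f_i$, $f_i'$ and $\nu_i=f_i'-f_i$ be the quantities attached to the $i$th register. Divide the indices into groups of $16$, padding the last group with indices for which $f_i=f_i'=0$. To a group $i_0,\ldots,i_{15}$ assign two shares, and impose~\eqref{E:share} on them with
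\[F=\sum_{u=0}^{15}K^uf_{i_u}\qquad\text{and}\qquad F=\sum_{u=0}^{15}K^uf'_{i_u}\]
respectively. These are the \emph{share congruences}. In both cases $0\le F<M$.

For $\sigma\in\Z^D$ with entries of absolute value at most $qn$, let $H(s,\sigma)$ be the set of edges with layout $s$ that satisfy the share congruences and have $(\nu_1,\ldots,\nu_D)=\sigma$.

\begin{cor}\label{C:store}
$H(s,\sigma)$ has a non-empty induced subset $H'(s,\sigma)$ whose size is at least $v/O(n)$ times its maximum degree.
\end{cor}

\begin{proof}
Choose a random member of $H(s,\sigma)$ as follows. On each register, independently, choose an edge uniformly from the matching of Lemma~\ref{L:register}. Then, on each share, independently choose a uniform solution of its congruence. On all remaining blocks use Lemma~\ref{L:uniform} independently.

Any given vertex in position $i$ occurs with probability at most $(1-\frac1{2n})^{-D}/|V(s^i)|\le2/v$. The vertices of a maximal matching meet every member of $H(s,\sigma)$, so such a matching has size at least $v/6$. Now apply Lemma~\ref{L:trim}, using $|H(s,\sigma)|\le2^{O(n)}$.
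\end{proof}

We fix one choice of $H'(s,\sigma)$ for each $s$ and $\sigma$.

\section{The Construction}

Let $Q$ be a prime between $e^{AB}$ and $2e^{AB}$. Note that $n$ and $M$ are both at most $Q^{O(1)}$. Let $J$ be the largest integer with $2^{-J}n/3\ge AB+1$, and put
\[m_j=\lfloor2^{j-J-1}n/3\rfloor\qquad(1\le j\le J).\]
Take disjoint sets of coordinates called \emph{levels} $1,\ldots,J$, where level $j$ consists of $m_j$ blocks. We have $J=O(\log n)$, $AB\le m_1=O(B)$ and $m_j\le3m_{j-1}$. The levels use all but $O(B)$ of the $n$ coordinates.

For $j=J+1,J,\ldots,1$ we construct a matching $\F_j$ of edges on levels $j,\ldots,J$. Each $e\in\F_j$ will have a \emph{carry vector} $\sigma(e)\in\Z^{D_{j-1}}$, with entries of absolute value at most $qn$, and for $j\ge2$ we will have
\begin{equation}\label{E:room}
D_{j-1}\le\alpha m_{j-1}/B.
\end{equation}
To start, $\F_{J+1}$ consists of the empty edge and $D_J=0$.

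Suppose that $\F_{j+1}$ has been constructed. On level $j$ we use Lemma~\ref{L:layouts} with $m=m_j$, and Corollary~\ref{C:store} with $D=D_j$. By Lemma~\ref{L:hash} there is a hash on layouts for which the set $\mathcal{C}$ of members of $\Omega'$ that are isolated in $\Omega$ has size at least $|\Omega'|/(12Q\Delta(\Omega))$. Call it the \emph{outer hash} of level $j$.

For each pair $(s,e')\in\mathcal{C}\times\F_{j+1}$, Lemma~\ref{L:hash} prescribes a hash length for $H'(s,\sigma(e'))$. There are $O(n)$ possible lengths, and we keep only the pairs with the most popular one. Choose a hash of this length on the $3m_j$ coordinates of level $j$, called the \emph{inner hash}. Let $\F_j$ consist of the edges that, for some retained pair $(s,e')$, agree with $e'$ above level $j$ and on level $j$ form an isolated member of $H'(s,\sigma(e'))$.

Then $\F_j$ is a matching, because any one vertex determines $e'$ and $s$, and hence the isolated member. By Lemma~\ref{L:hash}, Corollary~\ref{C:store} and averaging, we can choose the inner hash so that
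\begin{equation}\label{E:size}
|\F_j|\ge|\F_{j+1}|\,|\mathcal{C}|\,v\,Q^{-O(1)}\ge|\F_{j+1}|\,\theta^{3m_j}Q^{-O(1)}.
\end{equation}

On level $j$, every $e\in\F_j$ satisfies the congruences of the outer hash, the share congruences, and the congruences of the inner hash. List them all as
\[w_i^{(j)}(e)\equiv0\pmod{M_i^{(j)}}\qquad(1\le i\le D_{j-1}),\]
where each modulus is $Q$ or $M$. This defines $D_{j-1}$. For a share, $w_i^{(j)}$ is the left side of~\eqref{E:share}. For either hash it has the form $\langle\lambda,x-y\rangle-t$, where for the outer hash $\lambda$ is constant on each block.

Let $\sigma(e)$ be the vector of quotients $w_i^{(j)}(e)/M_i^{(j)}$. Their absolute values are at most $rn+1\le qn$ for the hashes, and at most $2$ for the shares. Finally,
\[D_{j-1}\le2\lceil D_j/16\rceil+2+\frac{C'm_j}{AB}\le\Big(\frac\alpha8+\frac{C'+4}{A}\Big)\frac{m_j}{B},\]
where $C'$ does not depend on $A$. Since $m_j\le3m_{j-1}$, this gives~\eqref{E:room} for $j\ge2$ when $A$ is large enough in terms of $\alpha$. It also gives $D_0=O(1)$.

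Let $\F$ consist of the members of $\F_1$ with the most popular carry vector, and call that vector $\nu^{(0)}$. As $D_0=O(1)$, it follows from~\eqref{E:size} that
\begin{equation}\label{E:total}
|\F|\ge\theta^{n-O(B)}Q^{-O(J)}.
\end{equation}
For $j\ge1$, write $\nu_i^{(j)}$ for the content of the $i$th register on level $j$. By construction, every member of $\F$ satisfies the integer equations
\begin{equation}\label{E:key}
w_i^{(j)}=M_i^{(j)}\nu_i^{(j-1)}\qquad(1\le j\le J,\ 1\le i\le D_{j-1}).
\end{equation}

\section{The Induction Step}\label{S:induction}

We now pass to a large subset of $\F$ for which the mixed edges also satisfy~\eqref{E:key}. In this section all functions are defined on the mixed edges of some non-empty $\G\subseteq\F$.

Say that level $j$ is \emph{settled} in $\G$ if, for every mixed edge $e$, the four edges $e,e_1,e_2,e_3$ have the same layout on level $j$. Each of $x$, $y$ and $z$ then determines this layout, since it determines a member of $\G$. In particular the registers and shares of level $j$ make sense for $e$. Say that level $j$ is \emph{secure} if levels $1,\ldots,j$ are settled and every mixed edge satisfies the equations~\eqref{E:key} for this $j$. Both properties pass to subsets of $\G$.

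Say that a function $Z$ has \emph{cost} at most $h$ if there are three labels $\ell_1(x)$, $\ell_2(y)$ and $\ell_3(z)$, each taking at most $e^h$ values, that together determine $Z(x,y,z)$. A function determined by several others has cost at most the sum of their costs.

\begin{lem}\label{L:prune}
If $Z$ has cost at most $h$ and vanishes on the members of $\G$, then it vanishes on all mixed edges of some subset of $\G$ of size at least $e^{-3h}|\G|$.
\end{lem}

\begin{proof}
Keep the members of $\G$ with the most popular triple of labels. Every mixed edge of this subset has the same labels as its members do, and so has the same value of $Z$.
\end{proof}

A \emph{linear form} will mean an affine function of the entries of $x$, $y$ and $z$, with integer coefficients that may depend on the layouts of settled levels. Its \emph{height} is the largest absolute value that a coefficient can take, including the constant term. An integer-valued function is \emph{shared} if there are two of the three vertices each of which determines it. On a settled level, the contents $\nu_i$ and the quantities $F$ are linear forms of height $n^{O(1)}$, and the numbers $a_1,a_2,a_3$ of each share are shared.

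Call a function \emph{split} if it equals $Z_1(x)+Z_2(y)+Z_3(z)$ with the $Z_i$ integer-valued.

\begin{lem}\label{L:split}
The following functions are split:
\begin{enumerate}
\item a linear form;
\item $(\langle\lambda,x-y\rangle-t)^2$, for a fixed integer vector $\lambda$ and a fixed integer $t$;
\item the product of a shared function with a linear form, or with another shared function.
\end{enumerate}
If the coefficients and shared functions involved are bounded by $Q^{O(1)}$, then each of these has cost $O(\log Q)$.
\end{lem}

\begin{proof}
The first holds because each vertex determines the coefficients. For the second, put $X=\langle\lambda,x\rangle$ and $Y=\langle\lambda,y\rangle$. Then
\[(X-Y-t)^2=2X^2+2Y^2-(X+Y)^2-2t(X-Y)+t^2,\]
and $X+Y$ is a function of $z$.

For the third, suppose that $a$ is determined by $y$ and also by $z$. Substituting $x=(r,\ldots,r)-y-z$ writes any linear form as a function of $y$ plus a function of $z$, and we may multiply each part by $a$. The other cases are symmetric. Two shared functions are both determined by some one vertex, and hence so is their product.

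Under the last hypothesis, the three summands are bounded by $Q^{O(1)}$ and can serve as the labels.
\end{proof}

A product of two linear forms need not be split. The purpose of the shares is to make the products that we need cheap nonetheless.

\begin{lem}\label{L:read}
Suppose that $j=0$ or that level $j$ is secure. If $w_1,\ldots,w_{D_j}$ are linear forms of height $Q^{O(1)}$, then $\sum_i\nu_i^{(j)}w_i$ has cost $O(\log Q)$.
\end{lem}

\begin{proof}
If $j=0$ the sum is a linear form, so let $j\ge1$. Expand the coefficients of each $w_i$ in base $n$, keeping their signs. This expresses our sum as a fixed linear combination of $O(\log Q/\log n)$ sums of the same kind in which the forms have height less than $n$. It is enough to show that each of those has cost $O(\log n)$. So assume that the heights are less than $n$, which gives $|w_i|\le qn^2$.

Since $\nu_i^{(j)}=f_i'-f_i$, it is enough to treat $\sum_if_iw_i$ and $\sum_if_i'w_i$. The two arguments are the same, and we give the first. For each group $i_0,\ldots,i_{15}$ of registers, put
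\[F=\sum_{u=0}^{15}K^uf_{i_u},\qquad W=\sum_{u=0}^{15}K^{15-u}w_{i_u},\]
with $w_i=0$ for the padding indices. Multiplying out and summing over the groups gives
\[\sum_{\text{groups}}FW=\sum_{h=0}^{30}Z_hK^h,\qquad\text{where}\quad Z_{15}=\sum_if_iw_i.\]
Each $Z_h$ is a sum of at most $D_j\le n$ terms of the form $f_iw_{i'}$, so
\[|Z_h|\le n\cdot2rg3^L\cdot qn^2<K/2.\]
Therefore the residue of $\sum FW$ modulo $M=K^{16}$ determines $Z_0,Z_1,\ldots,Z_{15}$ in turn.

Level $j$ is secure, so every mixed edge satisfies its share congruences. Hence
\[\sum_{\text{groups}}FW\equiv\sum_{\text{groups}}(a_1+a_2+a_3)W\pmod M,\]
where for each group we use the share assigned to $F$. The right side is split by Lemma~\ref{L:split}. The residues of its three summands modulo $M$ are labels that determine $Z_{15}$, and $\log M=O(\log n)$.
\end{proof}

\begin{cor}\label{C:step}
Let $1\le j\le J$, and suppose that all levels below $j$ are secure in $\G$. Then level $j$ is secure in some subset of $\G$ of size at least $Q^{-O(1)}|\G|$.
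\end{cor}

\begin{proof}
Write $w_i$, $M_i$ and $\nu_i$ for $w_i^{(j)}$, $M_i^{(j)}$ and $\nu_i^{(j-1)}$. Each $\nu_i$ is a linear form. We enforce the equations~\eqref{E:key} in three stages. In each stage we apply Lemma~\ref{L:prune} to a sum
\[Z=\sum_i(w_i-M_i\nu_i)^2\]
over some of the indices. Such a sum vanishes on the members of $\G$, and if it vanishes on a mixed edge then so does each of its terms. It suffices to show that $Z$ has cost $O(\log Q)$ in each stage. Note that a sum of $O(n)$ split functions with summands bounded by $Q^{O(1)}$ is another such function.

First take the indices of the outer hash. Then
\[Z=\sum_iw_i^2+\sum_i\nu_i\,(Q^2\nu_i-2Qw_i).\]
The first sum has cost $O(\log Q)$ by Lemma~\ref{L:split}, and the second by Lemma~\ref{L:read} applied to level $j-1$. After this stage, the layout of any mixed edge $e$ on level $j$ passes the outer hash. This layout lies in $S_1\times S_2\times S_3$, so it belongs to $\Omega$. It shares a vertex with the layout of each of $e_1$, $e_2$ and $e_3$, and those are isolated in $\Omega$. So all four layouts coincide, and level $j$ is now settled.

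Next take the indices of the shares. Here $w_i=T_i-F_i$, where $T_i=a_1+a_2+a_3$ is a sum of shared functions, and $F_i$ is a linear form that is a function of $x$ alone or of $y$ alone. We have
\[Z=\sum_i\big(T_i^2-2T_i(F_i+M\nu_i)+F_i^2\big)+\sum_i\nu_i\,(2MF_i+M^2\nu_i).\]
The first sum is split and has cost $O(\log Q)$, by Lemma~\ref{L:split} and because each $F_i^2$ depends on one vertex. The second has cost $O(\log Q)$ by Lemma~\ref{L:read}.

Finally take the indices of the inner hash, for which $Z$ has the same form as in the first stage.
\end{proof}

\section{Putting it all together}

\begin{proof}[Proof of Theorem~\ref{T:main}]
Apply Corollary~\ref{C:step} for $j=1,\ldots,J$, starting from $\F$. We obtain a matching $\G\subseteq\F$ in which every level is secure. By~\eqref{E:total}, and since $\log Q=O(B)$ and $JB=O(\log^\gamma n)$,
\[|\G|\ge\theta^{n-O(B)}Q^{-O(J)}\ge\theta^ne^{-O(\log^\gamma n)}.\]

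We claim that $\G$ is rigid. Let $e$ be a mixed edge. We show by downward induction on $j$ that $e,e_1,e_2,e_3$ agree on level $j$.

Suppose that they agree above level $j$, and let $e'\in\F_{j+1}$ be their common part. They have a common layout $s$ on level $j$, because that level is settled. If $j<J$, the equations~\eqref{E:key} for level $j+1$ show that the contents of the registers of $e$ on level $j$ form the vector $\sigma(e')$. If $j=J$ there are no registers. The equations for level $j$ show that $e$ satisfies the share congruences there and passes the inner hash.

Thus the part of $e$ on level $j$ lies in $H(s,\sigma(e'))$. Its vertices are vertices of the parts of $e_1$, $e_2$ and $e_3$ on that level, which are isolated members of $H'(s,\sigma(e'))$. This subset is induced, so it contains the part of $e$ as well. Since that part passes the inner hash, isolation forces all four parts to be equal. This proves the claim.

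Extend each member of $\G$ by $(r,0,0)$ on every unused coordinate. The result is a rigid matching on $n$ coordinates, and Lemma~\ref{L:rigid} completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C:removal}]
By Theorem~\ref{T:main} there is a constant $C$ such that $\sfs(\mathbb{F}_p^n)\ge h(n)p^n$ for large $n$, where $h(n)=p^{-c_pn}e^{-C\log^\gamma n}$. Given a small $\epsilon$, take the largest $n$ with $h(n)>\epsilon$. Then $h(n)=O(\epsilon)$, $n=\Theta(\log(1/\epsilon))$ and $\epsilon p^n\ge1$.

Choose a tri-coloured sum-free set with exactly $t=\lfloor\epsilon p^n\rfloor+1$ triples, and let $X$, $Y$ and $Z$ be the sets of its first, second and third entries. They contain exactly $t$ solutions of $x+y+z=0$. These solutions form a matching, so more than $\epsilon p^n$ deletions are needed to destroy them. Hence
\[\delta_p(\epsilon)\le tp^{-2n}\le2\epsilon p^{-n}=2\epsilon\big(h(n)e^{C\log^\gamma n}\big)^{1/c_p}\le\epsilon^{C_p}e^{O((\log\log(1/\epsilon))^\gamma)}.\qedhere\]
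\end{proof}

\end{document}
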